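\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\begin{document}

\title{Periodic Lorentz gas with small scatterers:\\ an elementary proof of the joint limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the non-standard Central Limit Theorem of B\'alint, Bruin \& Terhesiu (2023) for the planar periodic Lorentz gas, in which the number of collisions $n$ tends to infinity while the scatterer radius $\rho$ tends to zero. Their theorem requires $\rho$ to decrease slowly, at a pace governed by unknown mixing constants. The present proof needs no relation between $n$ and $\rho$. It shows, using functions of bounded variation in one variable, that the sequence of free flights mixes at an exponential rate independent of $\rho$.
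\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2010):} 37D50, 37A25, 60F05, 82C40.

\smallskip
\noindent\textbf{Keywords.} Lorentz gas, small scatterers, superdiffusion, standard pairs, strong mixing.

\section{Introduction}

This paper concerns the displacement of a particle in the periodic Lorentz gas after many collisions with small scatterers. An open disk $O_z$ of radius $\rho<1/2$ is centred at each $z\in\Z^2$. The particle travels freely outside the disks and is reflected specularly at their boundaries. Modulo $\Z^2$, its state just after a collision is a point of $\cM=\partial O_0\times[-\frac\pi2,\frac\pi2]$, the second coordinate being the angle $\phi$ between the velocity and the normal. The billiard map $T_\rho:\cM\to\cM$ preserves the probability measure $\mu$ with density proportional to $\cos\phi$.

Let $\kappa_\rho:\cM\to\Z^2$ be the centre of the next disk hit by a particle leaving $O_0$, and put
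\[
\kappa_{n,\rho}=\sum_{j=0}^{n-1}\kappa_\rho\circ T_\rho^j,\qquad
\Sigma=\frac1\pi\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
We write $\implies$ for convergence in distribution under $\mu$. The table contains infinite strips free of scatterers, called corridors, and these make the variance of $\kappa_\rho$ infinite. Their number grows without bound as $\rho\to0$.

\subsection{Known results when the limits are taken one at a time}

For fixed $\rho$, the sequence $\kappa_{n,\rho}/\sqrt{n\log n}$ has a Gaussian limit. This was predicted by Bleher~\cite{Bl}, proved by Sz\'asz \& Varj\'u~\cite{SV} with Young towers, and proved again by Chernov \& Dolgopyat~\cite{CD} with standard pairs.

If instead $\rho\to0$ first, the rescaled motion converges to the random flight process of Marklof \& Str\"ombergsson~\cite{MS}. Marklof \& T\'oth~\cite{MT} proved a Central Limit Theorem (CLT) for that process, again with normalization $\sqrt{n\log n}$, and asked what happens when both limits are taken together.

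\subsection{Known results in the joint limit}

For randomly placed scatterers in dimension three, a joint limit was obtained by Lutsko \& T\'oth~\cite{LT}. For the periodic model, the only result we know of is the main theorem of B\'alint, Bruin \& Terhesiu~\cite{BBT}. It provides a function $M$, with $M(\rho)\to\infty$ as $\rho\to0$, such that
\begin{equation}\label{eq:BBT}
\frac{\kappa_{n,\rho}}{b_{n,\rho}}\implies\cN(0,\Sigma),\qquad
b_{n,\rho}=\frac{\sqrt{n\log(n/\rho^2)}}{\sqrt{4\pi}\,\rho},
\end{equation}
whenever $n\to\infty$, $\rho\to0$ and $M(\rho)=o(\log n)$. In the precise version \cite[Theorem~7.1]{BBT}, $M(\rho)$ is expressed through a spectral gap and a correlation bound for $T_\rho$, whose dependence on $\rho$ is left open.

\subsection{Main results}

We prove the following form of this theorem.

\begin{mthm}\label{thm:A}
If $n\to\infty$ and $\rho\to0$ in any manner, then
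\begin{equation}\label{eq:main}
\frac{\sqrt{4\pi}\,\rho\,\kappa_{n,\rho}}{\sqrt{n\log n}}\implies\cN(0,\Sigma).
\end{equation}
In particular, \eqref{eq:BBT} holds with $M(\rho)=\log(1/\rho)$.
\end{mthm}

The squares of the normalizations in \eqref{eq:BBT} and \eqref{eq:main} have ratio $1+2\log(1/\rho)/\log n$. So \eqref{eq:main} shows that \eqref{eq:BBT} holds along a sequence $(n,\rho)\to(\infty,0)$ \emph{if and only if} $\log(1/\rho)=o(\log n)$. Theorem~\ref{thm:A} therefore contains \cite[Theorem~7.1]{BBT}, whatever the values of the unknown constants there.

The dynamical input is a uniform mixing estimate. Let $\cF_k$ be the class of events determined by finitely many of the flights $\kappa_\rho\circ T_\rho^j$ with $j\ge k$.

\begin{mthm}\label{thm:B}
There are $\rho_0,C>0$ and $\gamma\in(0,1)$ with the following property. If $\rho<\rho_0$, $m\ge1$ and $k\ge0$, if $A$ is determined by $\kappa_\rho\circ T_\rho^j$, $0\le j<m$, and if $B\in\cF_{m+k}$, then
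\[
|\mu(A\cap B)-\mu(A)\mu(B)|\le C\gamma^k .
\]
\end{mthm}

\textbf{Comparison with the earlier proof.} The argument of \cite{BBT} expands the leading eigenvalue of a perturbed transfer operator on the anisotropic Banach spaces of Demers \& Zhang~\cite{DZ}. It also requires homogeneity strips, distortion bounds, a Young tower and quantitative estimates on Farey sums. We use none of these. We also do not construct stable manifolds, or assume any mixing or limit theorem for fixed $\rho$. The only fact taken from billiard theory is the invariance of $\mu$. On the other hand, the spectral method yields a local limit theorem as well, which we do not treat.

\textbf{Comments on the method.} Small scatterers make the dynamics easier in two ways. First, if a curve in $\cM$ is parametrised by the direction of motion, then each inverse branch of $T_\rho$ along it extends to a smooth contraction of the whole real line. Grazing collisions and shadowing merely restrict this branch to an interval, which bounded variation handles well. Second, a fixed fraction of any beam falls on fully visible disks at distance of order $1/\rho$, and is scattered from there in all directions. Thus after two collisions any two beams have a fixed fraction of their mass on nearly identical curves. The error made in identifying such curves tends to zero with $\rho$, so it can be absorbed. This gives Theorem~\ref{thm:B}, and Theorem~\ref{thm:A} follows by truncation and Bernstein blocks.

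\textbf{Comments on the origin of the ideas.} Our families of curves are a variant of the standard pairs of Chernov and Dolgopyat; see \cite{CD} and \cite[Chapter~7]{CM}. The variation estimate follows Lasota \& Yorke~\cite{LY} and Rychlik~\cite{Ry}. The comparison of nearby curves plays the role of the strong unstable norm in~\cite{DZ}, and its combination with a Doeblin-type step resembles the weak Harris theorem of~\cite{HMS}. Solving for orbits among small scatterers by contraction is familiar from the anti-integrable limit~\cite{Ch}. The description of free flights by Farey neighbours is known from \cite{BZ,CG}. Section~\ref{sec:limit} follows the plan of~\cite{CD}. All the estimates that we need are proved below.

\medskip
Section~\ref{sec:prelim} describes a single flight. Section~\ref{sec:growth} contains the growth lemma and the comparison of nearby curves. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in Sections~\ref{sec:mixing} and~\ref{sec:limit}, respectively. Some lattice point counting is deferred to Appendix~\ref{app}.

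\section{Preliminaries on free flights}\label{sec:prelim}

\textbf{Notation.} We write $T=T_\rho$, $\kappa=\kappa_\rho$ and $X=\rho\kappa$, and assume that $\rho$ is below a small absolute threshold. Constants $C$, and those implied by $\ll$ and $O(\cdot)$, are absolute. Outside Section~\ref{sec:limit}, $o(1)$ denotes a quantity that tends to zero with $\rho$, uniformly in all other data. The pointwise variation of $f$ on an interval $I$ is $\var_If$, and $\var f=\var_\R f$. Finally, $z\wedge w=z_1w_2-z_2w_1$.

\subsection{Coordinates}

A particle leaving $q\in\partial O_0$ with velocity $v=(\cos\omega,\sin\omega)$ is described by $\omega\in\R/2\pi\Z$ and $h=(v\wedge q)/\rho\in[-1,1]$. Up to sign $h=\sin\phi$, so $d\mu=\frac1{4\pi}\,d\omega\,dh$. The impact parameter relative to a point $z$ is
\begin{equation}\label{eq:hz}
h_z=\frac{v\wedge(q-z)}{\rho}=h+\frac{z\wedge v}{\rho}=h+\frac{|z|}{\rho}\sin(\omega-\arg z).
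\end{equation}
It is an affine function of $z$. The forward ray meets $O_z$ exactly when $z\cdot v>0$ and $|h_z|<1$, and it meets these disks in order of increasing $z\cdot v$. Every ray of irrational slope meets a disk. The law of reflection reads
\begin{equation}\label{eq:T}
T(\omega,h)=(\omega+2\arccos h_\xi,\ h_\xi),\qquad \xi=\kappa(\omega,h).
\end{equation}
The vector $\xi$ is primitive, because $|h_{kz}|<1$ implies $|h_z|<1$ for $k\ge1$.

With a primitive vector $\xi$ we always associate
\[
t=\rho|\xi|,\qquad \eps=\rho/|\xi|=\rho^2/t,
\]
and $\theta$ denotes an argument of $\xi$. If the ray meets $O_\xi$, then \eqref{eq:hz} gives $|\omega-\theta|\le3\eps$ for a suitable choice of $\theta$.

\subsection{Shadowing and corridors}

Let $\xi$ be primitive with $|\xi|>1$. There is a unique $a\in\Z^2$ with $a\wedge\xi=1$ and $\lambda:=a\cdot\xi/|\xi|^2\in(0,1)$. Put $b=\xi-a$. Then $a,b$ is a basis of $\Z^2$. Both vectors make an angle at most $\pi/4$ with $\xi$, since $a\cdot\xi$ and $b\cdot\xi$ are positive integers. Only the two disks $O_a$ and $O_b$ matter for deciding whether $O_\xi$ is hit first.

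\begin{lemma}\label{lem:shadow}
Suppose that $\xi$ is primitive and that the ray $(\omega,h)$ meets $O_\xi$. If $|\xi|>1$, then
\[
\kappa(\omega,h)=\xi\quad\Longleftrightarrow\quad h_a\ge1\ \text{ and }\ h_b\le-1 .
\]
If $t\le1/3$, then $\kappa(\omega,h)=\xi$ always holds.
\end{lemma}

\begin{proof}
Nothing can be in the way when $|\xi|=1$, so let $|\xi|>1$. Splitting $a$ and $b$ into components parallel and orthogonal to $\xi$ gives
\begin{equation}\label{eq:hab}
h_a=(1-\lambda)h+\lambda h_\xi+\eta,\qquad h_b=\lambda h+(1-\lambda)h_\xi-\eta,\qquad \eta=\frac{\cos(\omega-\theta)}{t}.
\end{equation}
Hence $h_a>-1$ and $h_b<1$. Moreover $a\cdot v$ and $b\cdot v$ are positive with sum $\xi\cdot v$. So the two conditions are necessary.

Conversely, assume that they hold, so that $h_b\le h\le h_a$, and let $z=ia+jb\in\Z^2$. If $i,j\le0$ then $z\cdot v\le0$, and if $i,j\ge1$ then $z\cdot v\ge\xi\cdot v$. If $i\ge1$ and $j\le0$ then $h_z\ge h_a\ge1$. If $i\le0$ and $j\ge1$ then $h_z\le h_b\le-1$. Thus no disk is met before $O_\xi$.

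For $t\le1/3$ we have $\eta\ge2$, and both conditions follow from \eqref{eq:hab}.
\end{proof}

Call a primitive vector $\xi$ \emph{short} if $t\le4$. Call it \emph{long} if $t>4$ and there is $\zeta\in\Z^2$ with
\[
|\zeta|\le2/\rho,\qquad |\zeta\wedge\xi|=1,\qquad \zeta\cdot\xi>0 .
\]
In that case $\zeta\cdot\xi<|\xi|^2/2$, so $\zeta$ is unique: it is the shorter of $a$ and $b$. It is primitive and makes an angle at most $\rho$ with $\xi$. One should think of $\zeta$ as the direction of the corridor crossed by the flight. The formula in the next lemma is a version of \cite[Proposition~6]{SV} and \cite[Lemma~A.2]{BBT}.

\begin{lemma}\label{lem:long}
If $\kappa(\omega,h)=\xi$ and $t>4$, then $\xi$ is long and
\begin{equation}\label{eq:graze}
1-|h|\le2/t,\qquad 1-|h_\xi|\le2/t .
\end{equation}
For every long $\xi$,
\begin{equation}\label{eq:cell}
\mu(\kappa=\xi)=\frac{\eps}{4\pi t^2}\Big((1-2\rho|\zeta|)_+^2+O(1/t)\Big).
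\end{equation}
\end{lemma}

\begin{proof}
Reflecting the table in a coordinate axis interchanges the roles of $a$ and $b$, so we may assume $\lambda\le1/2$. In terms of $y=1-h$ and $y'=1+h_\xi$, both in $[0,2]$, the conditions of Lemma~\ref{lem:shadow} become
\begin{equation}\label{eq:kite}
(1-\lambda)y+\lambda(2-y')\le\eta,\qquad (1-\lambda)y'+\lambda(2-y)\le\eta .
\end{equation}
Since $\eta\le1/t$, they imply $y,y'\le2/t<1$, and then $\lambda\le1/t$. This gives \eqref{eq:graze} and $|a|\le\lambda|\xi|+1/|\xi|\le2/\rho$, so $\xi$ is long.

Now let $\xi$ be any long vector with $\zeta=a$. Then $\lambda=\rho|\zeta|/t+O(t^{-2})$ and $\eta=1/t+O(t^{-2})$. Conditions \eqref{eq:kite} can be rewritten as
\[
\max\{y,y'\}\le\eta-2\lambda+\lambda(y+y').
\]
So in the coordinates $(y,y')$ the set $\{\kappa=\xi\}$ lies between two squares of side $(1-2\rho|\zeta|)_+/t+O(t^{-2})$. By \eqref{eq:hz}, $d\mu=\eps\,dy\,dy'/(4\pi\cos(\omega-\theta))$, and \eqref{eq:cell} follows.
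\end{proof}

Let $\Theta\subset\R$ be the $2\pi$-periodic set of all arguments of short and long vectors. Each $\theta\in\Theta$ determines its $\xi$, $t$ and $\eps$. We single out some of the fully visible disks by setting
\[
G=\{\theta\in\Theta:\tfrac14\le t\le\tfrac13\},\qquad \sigma=\sum_{\theta\in G}2\eps\,\delta_\theta,\qquad p=\pi^{-2}.
\]
The following estimates are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sums}
Let $u\ge4$.
\begin{itemize}
\item[(a)] If $K$ is an interval with $\sqrt\rho\le|K|\le8$ and $\beta\in\{\frac12,1,2\}$, then, with $\theta$ ranging over $\Theta\cap K$,
\[
\sum_{t\le4}\eps\ll|K|,\qquad \sum_{t>u}\eps\,t^{-\beta}\ll|K|u^{-\beta},\qquad \#\{\theta:t\le u\}\ll u\rho^{-2}.
\]
\item[(b)] We have $\mu(|X|>u)\ll u^{-2}$ and $\int_{|X|\le u}|X|^2\,d\mu=c_\rho\log u+O(1)$, where $c_\rho\to\pi^{-2}$ as $\rho\to0$.
\item[(c)] If $f$ has bounded variation and vanishes outside an interval of length $7$, then $\int f\,d\sigma=p\int f\,d\omega+o(1)\var f$.
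\end{itemize}
\end{lemma}

\section{Growth lemmas}\label{sec:growth}

A \emph{front} is a function $g\in C^2(\R)$ with $|g|,|g'|,|g''|\le1$. A \emph{density} is a function $f:\R\to\R$ of bounded variation, of arbitrary sign, that vanishes outside an interval of length $7$. Note that $\sup|f|\le\var f$. The \emph{pair} $[g,f]$ represents the signed measure on $\cM$ obtained by pushing $f\,d\omega$ forward under $\omega\mapsto(\omega\bmod2\pi,g(\omega))$.

A \emph{family} is a countable formal sum $\nu=\sum_i[g_i,f_i]$ for which
\[
V(\nu):=\sum_i\var f_i<\infty;\qquad\text{we also put}\qquad \|\nu\|:=\sum_i\|f_i\|_1\le7V(\nu).
\]
The same letter denotes the associated signed measure, so $|\nu(B)|\le\|\nu\|$ for every event $B$. We call $\nu$ \emph{balanced} if $\nu(\cM)=0$.

\subsection{The image of a pair}

Fix a pair $[g,f]$ and $\theta\in\Theta$. By \eqref{eq:hz} and \eqref{eq:T}, a ray $(\psi,g(\psi))$ that is reflected by $O_\xi$ into the direction $x$ satisfies
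\begin{equation}\label{eq:psi}
\psi=\theta+\arcsin\Big(\eps\cos\frac{x-\psi}2-\eps g(\psi)\Big).
\end{equation}
The right side has $\psi$-derivative $O(\eps)$. Hence \eqref{eq:psi} has a unique solution $\psi(x)$ for \emph{every} $x\in\R$, and $\psi\in C^2(\R)$. Differentiation gives
\begin{equation}\label{eq:dpsi}
\psi'=-\frac{\eps S}{2\cos(\psi-\theta)+2\eps g'(\psi)-\eps S},\qquad S=\sin\frac{x-\psi}2 .
\end{equation}
From \eqref{eq:psi}, \eqref{eq:dpsi} and one more differentiation,
\begin{equation}\label{eq:psibounds}
|\psi-\theta|\le3\eps,\qquad \psi'=-\tfrac12\eps S\,(1+O(\eps)),\qquad |\psi''|\ll\eps .
\end{equation}
The set $U=\{x:0<x-\psi(x)<2\pi\}$ is an interval with endpoints within $3\eps$ of $\theta$ and $\theta+2\pi$. The function $\psi$ maps it monotonically onto the set of $\omega\in[\theta-3\eps,\theta+3\eps]$ for which the ray $(\omega,g(\omega))$ meets $O_\xi$. The inverse map is $\omega\mapsto\omega+2\arccos h_\xi$.

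To take shadowing into account, let
\[
I_\theta=\{\omega:|\omega-\theta|\le3\eps,\ \kappa(\omega,g(\omega))=\xi\},\qquad J_\theta=U\cap\psi^{-1}(I_\theta).
\]
By Lemma~\ref{lem:shadow}, $I_\theta$ is cut out by the inequalities $-1<h_\xi<1$, $h_a\ge1$ and $h_b\le-1$ (the last two are absent if $|\xi|=1$). For $|\omega-\theta|\le3\eps$ we have
\begin{equation}\label{eq:transv}
\frac{d}{d\omega}h_z(\omega,g(\omega))=g'(\omega)+\frac{z\cdot v}\rho\ge\frac1{2\rho},\qquad z\in\{\xi,a,b\}.
\end{equation}
So $I_\theta$ and $J_\theta$ are intervals, possibly empty. Define
\[
g_\theta(x)=\cos\frac{x-\psi(x)}2,\qquad f_\theta=1_{J_\theta}\,|\psi'|\,f\circ\psi .
\]
By \eqref{eq:psibounds}, $g_\theta$ is a front and $f_\theta$ is a density. Changing variables shows that $T$ maps $[g,f1_{I_\theta}]$ to $[g_\theta,f_\theta]$. The intervals $I_\theta$ partition $\R$ up to a countable set, so the image of $[g,f]$ is
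\begin{equation}\label{eq:image}
T[g,f]=\sum_{\theta\in\Theta}[g_\theta,f_\theta].
\end{equation}
For a family $\nu$ we define $T\nu$ by applying \eqref{eq:image} to each pair. Clearly $\|T\nu\|=\|\nu\|$.

\subsection{The growth lemma in terms of variation}

\begin{prop}\label{prop:growth}
For every family $\nu$ and $j\ge0$,
\begin{equation}\label{eq:LY}
V(T^j\nu)\le\rho^{j/4}V(\nu)+C\|\nu\|\ll V(\nu).
\end{equation}
For every pair $[g,f]$ and $u\ge4$,
\begin{equation}\label{eq:tails}
\sum_{\theta:\,t>u}\var f_\theta\ll u^{-1/2}\var f,\qquad \sum_{\theta:\,t>u}\|f_\theta\|_1\ll u^{-1}\var f .
\end{equation}
\end{prop}

\begin{proof}
Put $r=1$ for short $\xi$ and $r=t^{-1/2}$ for long $\xi$. On $J_\theta$ we have $S=(1-h_\xi^2)^{1/2}\ll r$, by \eqref{eq:graze}. As $x-\psi(x)$ has derivative close to $1$, this gives $|J_\theta|\ll r$. By \eqref{eq:psibounds}, the supremum and the variation of $|\psi'|$ on $J_\theta$ are both $O(\eps r)$. Therefore
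\begin{equation}\label{eq:branch}
\var f_\theta\ll\eps r\Big(\sup_{I_\theta}|f|+\var_{I_\theta}f\Big),\qquad \|f_\theta\|_1\ll\eps r^2\sup|f| .
\end{equation}
All $\theta$ with $f_\theta\neq0$ lie in an interval of length $8$, so \eqref{eq:tails} follows from Lemma~\ref{lem:sums}(a).

Partition $\R$ into intervals $K$ of length $\sqrt\rho$, and let $K^*$ be the union of $K$ and its two neighbours. For $\theta\in K$ we have $I_\theta\subset K^*$. Also $\sum_{\theta\in K}\eps r\ll\sqrt\rho$ by Lemma~\ref{lem:sums}(a), and $\sup_{K^*}|f|\le\rho^{-1/2}\int_{K^*}|f|+\var_{K^*}f$. Thus
\[
\sum_\theta\var f_\theta\ll\sum_K\Big(\int_{K^*}|f|+\sqrt\rho\,\var_{K^*}f\Big)\ll\|f\|_1+\sqrt\rho\,\var f .
\]
For small $\rho$ this is \eqref{eq:LY} with $j=1$, and the general case follows by iteration.
\end{proof}

\subsection{Comparing nearby fronts}

\begin{lemma}\label{lem:compare}
Let $g,\tilde g$ be fronts with $\|g-\tilde g\|_{C^1}\le d$, where $0<d\le\rho$. Let $f$ be a density, and write $T[\tilde g,f]=\sum_\theta[\tilde g_\theta,\tilde f_\theta]$. Then
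\[
\|g_\theta-\tilde g_\theta\|_{C^1}\le\sqrt\rho\,d\quad\text{for all }\theta\in\Theta,\qquad \sum_\theta\|f_\theta-\tilde f_\theta\|_1\ll\sqrt{d/\rho}\,\var f .
\]
\end{lemma}

\begin{proof}
Fix $\theta$, and mark the objects belonging to $\tilde g$ with a tilde. Equation \eqref{eq:psi} gives $|\psi-\tilde\psi|\ll\rho d$, and then \eqref{eq:dpsi} gives $|\psi'-\tilde\psi'|\ll\rho d$. This proves the first claim, and shows that $|U\triangle\tilde U|\ll\rho d$. Replacing $g$ by $\tilde g$ changes each $h_z$ by at most $d$, so $|I_\theta\triangle\tilde I_\theta|\ll\rho d$ by \eqref{eq:transv}.

With $\varphi=f1_{I_\theta}$ and $\tilde\varphi=f1_{\tilde I_\theta}$ we have
\[
f_\theta-\tilde f_\theta=\big(1_U|\psi'|-1_{\tilde U}|\tilde\psi'|\big)\,\varphi\circ\psi
+1_{\tilde U}|\tilde\psi'|\,(\varphi\circ\psi-\varphi\circ\tilde\psi)
+1_{\tilde U}|\tilde\psi'|\,(\varphi-\tilde\varphi)\circ\tilde\psi .
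\]
The first and third terms have $L^1$ norm $O(\rho d\sup|f|)$. After the substitution $\omega=\tilde\psi(x)$, the $L^1$ norm of the second is at most
\[
\int\var_{[\omega-C\rho d,\,\omega+C\rho d]}\varphi\;d\omega\ll\rho d\var f .
\]
So $\|f_\theta-\tilde f_\theta\|_1\ll\rho d\var f$. We use this for the $O(u\rho^{-2})$ contributing $\theta$ with $t\le u$, and \eqref{eq:tails} for the others:
\[
\sum_\theta\|f_\theta-\tilde f_\theta\|_1\ll(ud/\rho+1/u)\var f .
\]
Now take $u=4\sqrt{\rho/d}$.
\end{proof}

\section{Decay of correlations, uniformly in $\rho$}\label{sec:mixing}

A \emph{dipole} is a balanced family of the form $[g,f]-[\tilde g,f]$ with $\|g-\tilde g\|_{C^1}\le\rho^{3/2}$. We first show that $T$ contracts balanced families modulo dipoles, and then that the dipoles can be absorbed.

\subsection{Cancellation on fully visible scatterers}

For $\nu=\sum_i[g_i,f_i]$, the distribution of the direction $\omega$ has density
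\[
F_\nu(\omega)=1_{[0,2\pi)}(\omega)\sum_i\sum_{k\in\Z}f_i(\omega+2\pi k).
\]
It satisfies $\|F_\nu\|_1\le\|\nu\|$ and $\var F_\nu\ll V(\nu)$.

\begin{lemma}\label{lem:cancel}
Let $\nu$ be balanced. Then $T\nu=\nu'+D$ as measures, where $\nu'$ is a balanced family, $D$ is a sum of dipoles, $V(\nu')+V(D)\ll V(\nu)$, and
\begin{align}
\|\nu'\|&\le(1-p)\|\nu\|+p\,\|F_\nu\|_1+o(1)V(\nu),\label{eq:c1}\\
\|F_{\nu'}\|_1&\le(1-p)\|\nu\|+\tfrac34p\,\|F_\nu\|_1+o(1)V(\nu).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
A disk scatters a parallel beam of direction $\theta$ into the pair $[\bar g_\theta,s_\theta]$, where
\[
\bar g_\theta(x)=\cos\frac{x-\theta}2,\qquad s_\theta(x)=\frac14\sin\frac{x-\theta}2\;1_{(\theta,\theta+2\pi)}(x),\qquad \int s_\theta=1 .
\]
Consider a pair $[g,f]$ of $\nu$ and $\theta\in G$. Then $\eps\le4\rho^2$, and $J_\theta=U$ by Lemma~\ref{lem:shadow}. From \eqref{eq:psibounds} we get
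\[
\|g_\theta-\bar g_\theta\|_{C^1}\le\rho^{3/2},\qquad \big\|1_U|\psi'|-2\eps s_\theta\big\|_1\ll\eps^2 .
\]
Put $e_\theta=f_\theta-2\eps f(\theta)s_\theta$. If $\theta\in K$, with $K$ and $K^*$ as in the proof of Proposition~\ref{prop:growth}, then $\|e_\theta\|_1\ll\eps\var_{K^*}f+\eps^2|f(\theta)|$. Lemma~\ref{lem:sums}(a) gives $\sum_{\theta\in G}\|e_\theta\|_1\ll\sqrt\rho\,\var f$. Now write
\[
T[g,f]=\Big(\sum_{\theta\notin G}[g_\theta,f_\theta]+\sum_{\theta\in G}[\bar g_\theta,e_\theta]\Big)
+\sum_{\theta\in G}2\eps f(\theta)[\bar g_\theta,s_\theta]
+\sum_{\theta\in G}\big([g_\theta,f_\theta]-[\bar g_\theta,f_\theta]\big).
\]
Each of the three parts has $V\ll\var f$, by \eqref{eq:LY} and because $\int|f|\,d\sigma\ll\var f$. By Lemma~\ref{lem:sums}(c), the first part has $\|\cdot\|$ at most
\[
\|f\|_1-\int|f|\,d\sigma+2\sum_{\theta\in G}\|e_\theta\|_1=(1-p)\|f\|_1+o(1)\var f .
\]
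Summing the three parts over the pairs of $\nu$, we obtain $T\nu=R+\Lambda+D$, where $D$ is a sum of dipoles and $\|F_R\|_1\le\|R\|\le(1-p)\|\nu\|+o(1)V(\nu)$.

The measure $[\bar g_\theta,s_\theta]$ depends only on $\theta$ modulo $2\pi$. So we may collect terms and represent $\Lambda$ by the family
\[
\Lambda=\sum_{\theta\in G}[\bar g_\theta,\,2\eps F_\nu(\theta)s_\theta],\qquad
\|\Lambda\|=\int|F_\nu|\,d\sigma=p\|F_\nu\|_1+o(1)V(\nu).
\]
The family $\nu'=R+\Lambda$ is balanced, because $T\nu$ and $D$ are, and it satisfies \eqref{eq:c1}.

Viewed on the circle, each $s_\theta$ is at least $1/8$ on an arc of length $4\pi/3$. Two such arcs overlap in length at least $2\pi/3$. Hence any two of the $s_\theta$ are at $L^1$ distance at most $2(1-\pi/12)<3/2$ on the circle. Matching the positive part of the measure $F_\nu\sigma$ with its negative part, as far as their masses allow, we find
\[
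\|F_\Lambda\|_1\le\frac34\int|F_\nu|\,d\sigma+\Big|\int F_\nu\,d\sigma\Big| .
\]
Since $\int F_\nu\,d\omega=0$, the last term is $o(1)V(\nu)$ by Lemma~\ref{lem:sums}(c). This proves \eqref{eq:c2}.
\end{proof}

\begin{corollary}\label{cor:contract}
There is an integer $L$, independent of $\rho$, such that for every balanced $\nu$,
\[
T^L\nu=\nu^*+\sum_{i=1}^{L-1}T^{L-i}D_i\quad\text{as measures},
\]
where $\nu^*$ is balanced with $V(\nu^*)\le\frac18V(\nu)$, and each $D_i$ is a sum of dipoles with $V(D_i)\ll V(\nu)$.
\end{corollary}

\begin{proof}
Start from $\nu_0=\nu$ and apply Lemma~\ref{lem:cancel} repeatedly, writing $T\nu_{i-1}=\nu_i+D_i$. Then $V(\nu_i)+V(D_i)\le C^iV(\nu)$. Up to errors $o(1)V(\nu_i)$, inequalities \eqref{eq:c1} and \eqref{eq:c2} give
\[
\|\nu_{i+1}\|\le\|\nu_i\|,\qquad \|F_{\nu_{i+1}}\|_1\le(1-p/4)\|\nu_i\|,
\]
and a further use of \eqref{eq:c1} gives $\|\nu_{i+2}\|\le(1-p^2/4)\|\nu_i\|$. For fixed $l$, \eqref{eq:LY} now yields
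\[
V(T\nu_{2l})\le\big(C(1-p^2/4)^l+o(1)\big)V(\nu).
\]
Choose $l$ with $C(1-p^2/4)^l\le1/16$, and take $L=2l+1$ and $\nu^*=T\nu_{2l}$. The claim follows for all small $\rho$.
\end{proof}

\subsection{Loss of memory}

\begin{prop}\label{prop:memory}
Let $\gamma=2^{-1/L}$. For every balanced family $\nu$, every $k\ge0$ and every $B\in\cF_k$,
\[
|\nu(B)|\le28\,\gamma^k\,V(\nu).
\]
\end{prop}

\begin{proof}
Fix $n\ge0$ and consider the seminorm on signed measures
\[
N(\nu)=\max_{0\le k\le n}\ \sup_{B\in\cF_k}\gamma^{-k}|\nu(B)| .
\]
Let $H$ be the least number $\ge1$ such that $N(\nu)\le HV(\nu)$ for all balanced families. It is finite, since $H\le7\gamma^{-n}$. We have to show that $H\le28$.

\textbf{Estimating a dipole.} We claim that every dipole satisfies
\begin{equation}\label{eq:dipole}
N\big([g,f]-[\tilde g,f]\big)\ll\rho^{1/4}H\var f .
\end{equation}
For a word $w=\theta_1\cdots\theta_j$, let $[g_w,f_w]$ be the corresponding pair of $T^j[g,f]$, and let $\tilde g_w$ be the front obtained in the same way from $\tilde g$. These fronts are defined for all words, whether or not an orbit realises them. Define densities $\hat f_{w\theta}$ and families $E_j$, $j\ge1$, by
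\[
T[\tilde g_w,f_w]=\sum_\theta[\tilde g_{w\theta},\hat f_{w\theta}],\qquad
E_j=\sum_{|w|=j}[\tilde g_w,\,f_w-\hat f_w].
\]
Each $E_j$ is balanced, because $\sum_\theta\int f_{w\theta}=\int f_w=\sum_\theta\int\hat f_{w\theta}$. Also $V(E_j)\ll\var f$, by \eqref{eq:LY}. For $|w|=j-1$, repeated use of Lemma~\ref{lem:compare} gives $\|g_w-\tilde g_w\|_{C^1}\le\rho^{1+j/2}$. The second part of that lemma, followed by \eqref{eq:LY}, then gives
\begin{equation}\label{eq:Ej}
\|E_j\|\ll\rho^{j/4}\,V(T^{j-1}[g,f])\ll\rho^{j/4}\var f,\qquad V(T^jE_j)\ll\rho^{j/4}\var f .
\end{equation}

Let $k\le n$, and let $B\in\cF_k$ be defined by a condition on the flights with indices $k,\dots,m-1$. For a word $w$, let $B_w$ be the set of points whose sequence of flights satisfies this condition once the flights of $w$ are placed in front of it. Put
\[
\Gamma_j=\sum_{|w|=j}[\tilde g_w,f_w](B_w).
\]
Then $\Gamma_0=[\tilde g,f](B)$. For $|w|=m$ the set $B_w$ is empty or everything, so the fronts are irrelevant and $\Gamma_m=[g,f](B)$. Applying $T$ to each term of $\Gamma_{j-1}$ shows that
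\[
\Gamma_j-\Gamma_{j-1}=\sum_{|w|=j}[\tilde g_w,\,f_w-\hat f_w](B_w).
\]
If $2j\le k$, all these sets $B_w$ equal $T^{-j}B'$ for a single $B'\in\cF_{k-2j}$. In that case the definition of $H$ gives
\[
|\Gamma_j-\Gamma_{j-1}|=|(T^jE_j)(B')|\le\gamma^{k-2j}H\,V(T^jE_j).
\]
If $2j>k$, we simply use $|\Gamma_j-\Gamma_{j-1}|\le\|E_j\|\le\gamma^{k-2j}H\|E_j\|$. By \eqref{eq:Ej} and $\gamma\ge1/2$,
\[
\gamma^{-k}|\Gamma_m-\Gamma_0|\ll H\var f\sum_{j\ge1}4^j\rho^{j/4}\ll\rho^{1/4}H\var f,
\]
which is \eqref{eq:dipole}.

\textbf{Estimating $H$.} Let $\nu$ be balanced. Treating $k<L$ and $k\ge L$ separately, and using $\gamma^{-L}=2$, we get $N(\nu)\le2\|\nu\|+2N(T^L\nu)$. The map $T$ does not increase $N$, because $T^{-1}\cF_k\subset\cF_k$. So Corollary~\ref{cor:contract} and \eqref{eq:dipole} give
\[
N(\nu)\le\big(14+\tfrac14H+C\rho^{1/4}H\big)V(\nu)\le\big(14+\tfrac12H\big)V(\nu)
\]
for $\rho$ below a threshold that does not depend on $n$. Hence $H\le14+H/2$, that is, $H\le28$.
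\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using constant fronts, write
\begin{equation}\label{eq:mu}
\mu=\frac12\int_{-1}^1\nu_h\,dh,\qquad \nu_h=\Big[h,\ \frac1{2\pi}1_{[0,2\pi)}\Big].
\end{equation}
Since $A$ depends only on the first $m$ flights, $T^m(1_A\nu_h)$ is a subfamily of $T^m\nu_h$. By \eqref{eq:LY}, the balanced family $T^m(1_A\nu_h)-\nu_h(A)\nu_{h'}$ has $V\ll1$ for all $h,h'$. Write $B=T^{-m}B'$ with $B'\in\cF_k$. Proposition~\ref{prop:memory} gives
\[
|\nu_h(A\cap B)-\nu_h(A)\nu_{h'}(B')|\ll\gamma^k .
\]
Average over $h$ and $h'$, and use $\mu(B')=\mu(B)$.
\end{proof}

\section{The limit theorem as $\rho\to0$ and $n\to\infty$}\label{sec:limit}

Expectations are taken with respect to $\mu$, and for a function $Y$ on $\cM$ we write $Y_j=Y\circ T^j$. We first check that distinct flights contribute only a bounded amount to the variance per step.

\begin{lemma}\label{lem:variance}
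Let $Y$ be a bounded real function of $\kappa$ with $|Y|\le|X|$ and $\E Y=0$. For every finite set $I$ of non-negative integers,
\[
\E\Big(\sum_{j\in I}Y_j\Big)^2=\#I\cdot\big(\E Y^2+O(1)\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $j\ge1$ and $s,u\ge4$. By \eqref{eq:tails}, the family $T(1_{\{|X|>s\}}\nu_h)$ has $V\ll s^{-1/2}$. By \eqref{eq:graze}, it vanishes unless $1-|h|\le2/s$. By \eqref{eq:LY} and \eqref{eq:tails}, its image under $T^{j-1}$ gives mass $O(s^{-1/2}u^{-1})$ to $\{|X|>u\}$. Integrating over $h$ as in \eqref{eq:mu}, and using Lemma~\ref{lem:sums}(b) for a second bound, we get
\[
\mu(|X|>s,\ |X_j|>u)\ll\min\{s^{-3/2}u^{-1},\,u^{-2}\}\le(s^{-3/2}u^{-1})^{4/5}(u^{-2})^{1/5}=(su)^{-6/5}.
\]
Together with Lemma~\ref{lem:sums}(b), this shows that for all $s,u\ge0$ and all choices of signs,
\[
\big|\Cov(1_{\{\pm Y>s\}},1_{\{\pm Y_j>u\}})\big|\ll\big((1+s)(1+u)\big)^{-6/5}.
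\]
By Theorem~\ref{thm:B} the same covariance is $O(\gamma^j)$. Hence it is $O\big(\gamma^{j/10}((1+s)(1+u))^{-27/25}\big)$. Since $Y=\int_0^\infty(1_{\{Y>s\}}-1_{\{-Y>s\}})\,ds$, integration in $s$ and $u$ gives $|\Cov(Y,Y_j)|\ll\gamma^{j/10}$. This is summable in $j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
All limits below are taken along an arbitrary sequence with $n\to\infty$ and $\rho\to0$. By the Cram\'er--Wold device, it suffices to show that for every unit vector $e\in\R^2$,
\begin{equation}\label{eq:goal}
\frac1{\sqrt{n\log n}}\sum_{j<n}e\cdot X_j\implies\cN\Big(0,\frac1{4\pi^2}\Big).
\end{equation}

\textbf{Truncation.} Let $u_n=\sqrt n/\log^3n$. Split $e\cdot X=Y+Y'+Y''$ according to whether $|X|\le u_n$, $u_n<|X|\le\sqrt n$ or $|X|>\sqrt n$. The law of $X$ is invariant under rotation by $\pi/2$. Hence $\E Y=\E Y'=0$, and Lemma~\ref{lem:sums}(b) gives
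\[
\E Y^2=\frac{c_\rho}2\log u_n+O(1)\sim\frac{\log n}{4\pi^2},\qquad \E(Y')^2\ll\log\log n,\qquad \E|Y''|\ll n^{-1/2}.
\]
So $\sum_{j<n}Y_j''$ is $O(\sqrt n)$ in $L^1$. By Lemma~\ref{lem:variance}, $\sum_{j<n}Y'_j$ is $O(\sqrt{n\log\log n})$ in $L^2$. Both are negligible in \eqref{eq:goal}.

\textbf{Blocks.} Let $P=\lfloor\log^3n\rfloor$, $Q=\lfloor\log^2n\rfloor$ and $k=\lfloor n/(P+Q)\rfloor$, so that $kP\sim n$. In $\{0,\dots,n-1\}$ choose $k$ blocks of length $P$ separated by gaps of length $Q$. There are $o(n)$ remaining indices, so by Lemma~\ref{lem:variance} the sum of $Y_j$ over them is negligible as well.

Let $Z^{(i)}$ be the sum of $Y_j/\sqrt{n\log n}$ over the $i$-th block. These variables have a common law, with mean zero and
\[
|Z^{(i)}|\le\frac{Pu_n}{\sqrt{n\log n}}\le\frac1{\sqrt{\log n}},\qquad \E\big(Z^{(i)}\big)^2=\frac{1+o(1)}{4\pi^2k},
\]
again by Lemma~\ref{lem:variance}. For fixed $\tau\in\R$, Taylor's formula therefore gives
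\[
\E\exp(\mathrm i\tau Z^{(1)})=1-\frac{\tau^2+o(1)}{8\pi^2k}.
\]
By integration over level sets, Theorem~\ref{thm:B} extends from indicators to complex functions of modulus at most $1$, at the cost of an absolute factor. Using it to split off one block at a time, we obtain
\[
\E\exp\Big(\mathrm i\tau\sum_{i=1}^kZ^{(i)}\Big)=\Big(1-\frac{\tau^2+o(1)}{8\pi^2k}\Big)^k+O(k\gamma^Q)\longrightarrow e^{-\tau^2/(8\pi^2)} .
\]
This proves \eqref{eq:goal}, and hence \eqref{eq:main}. If $\log(1/\rho)=o(\log n)$, then $\log(n/\rho^2)\sim\log n$, and \eqref{eq:BBT} follows.
\end{proof}

\appendix

\section{Sums over corridors}\label{app}

The only arithmetic fact we need is the classical density of primitive vectors: for a compactly supported Riemann integrable function $\Phi$ on $\R^2$,
\begin{equation}\label{eq:primitive}
\rho^2\sum_{z\ \mathrm{primitive}}\Phi(\rho z)\longrightarrow\frac6{\pi^2}\int\Phi\qquad\text{as }\rho\to0 .
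\end{equation}
It follows from M\"obius inversion and dominated convergence, because the Riemann sums $\delta^2\sum_{z\ne0}\Phi(\delta z)$ are bounded for $\delta>0$ and tend to $\int\Phi$ as $\delta\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
(a) Let $K'$ be the $\rho$-neighbourhood of $K$. Comparison with area shows that, for $R\ge1$, there are $O(|K|R^2+R)$ lattice points of norm at most $R$ with an argument in $K'$. Summing over dyadic values of $R$, we get
\begin{equation}\label{eq:sector}
\sum_{0<|z|\le4/\rho,\ \arg z\in K'}\frac\rho{|z|}\ll|K|+\rho\log(1/\rho)\ll|K| .
\end{equation}
A vector has at most two arguments in $K$, so this proves the first bound.

Next fix a primitive $\zeta$ with $|\zeta|\le2/\rho$. The vectors $\xi$ with $|\zeta\wedge\xi|=1$ and $\zeta\cdot\xi>0$ form two progressions $\xi_\pm+j\zeta$, $j\ge0$, with $|\xi_\pm|\le2|\zeta|$. Along them $t=j\rho|\zeta|+O(1)$. So the number of long vectors attached to $\zeta$ with $t\le u$ is
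\begin{equation}\label{eq:count}
\frac{2u+O(1)}{\rho|\zeta|}.
\end{equation}
Since $\eps=\rho^2/t$, partial summation over the long vectors attached to $\zeta$ gives
\begin{equation}\label{eq:onecorridor}
\sum_{t>u}\eps\,t^{-\beta}\ll\frac\rho{|\zeta|}\,u^{-\beta},\qquad
\sum_{4<t\le u}\eps=\frac\rho{|\zeta|}\big(2\log u+O(1)\big).
\end{equation}
If $\theta\in K$, then $\zeta$ has an argument in $K'$. Summing \eqref{eq:onecorridor} and \eqref{eq:count} over such $\zeta$ by means of \eqref{eq:sector} proves the other two bounds, as there are only $O(\rho^{-2})$ short vectors.

(b) The tail bound follows from \eqref{eq:cell} and part (a) with $\beta=2$. Short vectors contribute at most $16$ to the truncated second moment. By \eqref{eq:cell}, \eqref{eq:onecorridor} and \eqref{eq:sector}, long vectors contribute $c_\rho\log u+O(1)$, where
\[
c_\rho=\frac1{2\pi}\sum_{\zeta\ \mathrm{primitive}}\frac\rho{|\zeta|}(1-2\rho|\zeta|)_+^2 .
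\]
The terms with $\rho|\zeta|\le\delta$ add up to $O(\delta)$. So we may apply \eqref{eq:primitive} to $\Phi(x)=(1-2|x|)_+^2/|x|$ despite the singularity at the origin, and
\[
c_\rho\longrightarrow\frac6{\pi^2}\int_0^{1/2}(1-2r)^2\,dr=\frac1{\pi^2}.
\]

(c) Apply \eqref{eq:primitive} to the function $2/|x|$ restricted to a sector of the annulus $\frac14\le|x|\le\frac13$. For each bounded interval $I$ this gives
\[
\sigma(I)\longrightarrow\frac6{\pi^2}\cdot2\Big(\frac13-\frac14\Big)|I|=p|I| .
\]
By monotonicity and periodicity, the convergence is uniform over intervals of length at most $7$. Integration by parts gives the claim.
\end{proof}

\end{document}
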